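\documentclass[11pt,reqno]{amsart}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\setenumerate[1]{label=\textup{(\alph*)}}
\newcommand\Z{\mathbb Z}\newcommand\Q{\mathbb Q}\newcommand\R{\mathbb R}\newcommand\C{\mathbb C}
\newcommand\Fq{{\mathbb F_q}}\def\O{\mathcal O}
\newcommand\g{\mathfrak g}\newcommand\h{\mathfrak h}
\newcommand\cD{\mathcal D}\newcommand\cW{\mathcal W}\newcommand\cM{\mathcal M}
\newcommand\cS{\mathcal S}\newcommand\cE{\mathcal E}
\newcommand\Zhat{\widehat Z}\newcommand\Nhat{\widehat N}
\DeclareMathOperator{\Aut}{Aut}\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\End}{End}
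\DeclareMathOperator{\Ext}{Ext}\DeclareMathOperator{\Surj}{Surj}\DeclareMathOperator{\Inj}{Inj}
\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\Mat}{Mat}\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\gr}{gr}\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\len}{len}\DeclareMathOperator{\disc}{disc}\DeclareMathOperator{\sgn}{sgn}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\pair}{\langle}{\rangle}

\begin{document}
\title[Cohen--Lenstra moments of plane curve singularities]{Cohen--Lenstra moments and special values of plane curve singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Cohen--Lenstra series of a local ring $R$ counts finite $R$-modules $M$ with weight $1/|\Aut M|$. For a plane branch over $\Fq$, the total weight was recently shown to be an infinite product of Rogers--Ramanujan type. We prove that modularity extends from the total weight to the whole measure. To every tame plane curve singularity we attach finitely many explicit products, determined by its Puiseux exponents, such that every moment $\sum_M|\Surj(M,N)|/|\Aut M|$ is a rational linear combination of them. The module $N$ is arbitrary, so it ranges over a category that is in general wild.

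The same products give the values of the numerator of the Cohen--Lenstra series at all the points $t=1,q,q^2,\dots$. For a branch $f=0$, they therefore give every coefficient in the asymptotic expansion of the number of commuting nilpotent matrix pairs with $f(A,B)=0$. The theorems also hold for tame monogenic $p$-adic orders. The proof analyzes the Fourier transform of the orbital integral of $\gamma^{\oplus r}$, uniformly in $r$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Weighted counts of modules over singular curves keep producing modular forms. Let $R$ be a reduced complete local ring of dimension one with residue field $\Fq$, whose normalization is a product of $s$ discrete valuation rings with residue field $\Fq$. Throughout, we write
\[
z=q^{-1},\qquad (x;y)_n=\prod_{i=0}^{n-1}(1-xy^i),\qquad (z)_n=(z;z)_n,\qquad \theta(x;y)=(x;y)_\infty(y/x;y)_\infty,
\]
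with $1/(z)_n=0$ for $n<0$. We study two kinds of sums over isomorphism classes of finite $R$-modules $M$.
\begin{enumerate}
\item The \textbf{Cohen--Lenstra series} (or Coh zeta function) and its \textbf{numerator} are
\[
\Zhat_R(t)=\sum_M\frac{t^{\len M}}{\abs{\Aut M}},\qquad \Nhat_R(t)=(zt;z)_\infty^s\,\Zhat_R(t).
\]
If $R=\Fq[[x,y]]/(f)$, the $t^n$-coefficient of $\Zhat_R(t)$ is $\abs{C_n(R)}/\abs{\GL_n(\Fq)}$, where $C_n(R)$ is the set of pairs of commuting nilpotent $n\times n$ matrices with $f(A,B)=0$.
\item The \textbf{moment} attached to a finite $R$-module $N$ is
\[
\cM_R(N)=\sum_M\frac{\abs{\Surj_R(M,N)}}{\abs{\Aut M}}.
\]
The \textbf{mass} is $\cM_R(0)=\Zhat_R(1)$. When it is finite, $\cM_R(N)/\cM_R(0)$ is the expected number of surjections onto $N$ from a Cohen--Lenstra random module.
\end{enumerate}

If $R$ is regular, then $\Nhat_R(t)=1$ and every moment equals $1/(z)_\infty$ \cite{CL}. Huang \cite{H} computed $\Zhat_R(t)$ for the node and asked whether $\Nhat_R(t)$ is always entire. Huang and Jiang \cite{HJ1} expressed $\Zhat_R(t)$ through punctual Quot schemes, and predicted for the cusp that
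\begin{equation}\label{eq:cusp}
\Nhat_R(t)=\sum_{n\ge0}\frac{z^{n^2}t^{2n}}{(z)_n},
\end{equation}
so that $\Nhat_R(1)$ is a Rogers--Ramanujan product. In \cite{HJ2} they proved this, treated all the singularities $y^2=x^n$, and asked how the series of a general planar singularity is related to modular forms and theta functions.

For the mass there is now a good answer. Huang, Jiang and Oblomkov \cite{HJO} computed it for $y^a=x^b$ with $\gcd(a,b)=1$ and conjectured a product formula, which Huang, Lau and Ono \cite{HLO} proved. Oblomkov \cite{Ob} extended the product formula to all plane branches in every characteristic. He also showed that the mass of a non-planar Gorenstein branch is infinite.

These results evaluate one number for each singularity. Outside the family $y^2=x^n$, we are not aware of any earlier evaluation of $\Nhat_R(t)$ beyond the unit disc. We are also not aware of an earlier treatment of the moments for general $N$. Classification offers little help, since finite modules already form a wild category for the cusp. We show that all moments, and all the values $\Nhat_R(q^k)$ with $k\geq0$, nevertheless lie in one explicit finite-dimensional $\Q$-vector space, up to normalization.

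\subsection{Main results}
Let $F$ be a non-archimedean local field of any characteristic, with ring of integers $\O$, uniformizer $\varpi$ and residue field $\Fq$ of characteristic $p$. The valuation $v$, with $v(\varpi)=1$, is extended to $\overline F$.

\begin{definition}
A \textbf{tame planar order} is a ring $R=\O[y]/(f)$, where $f$ is monic and separable, its roots have positive valuation, and each root generates a totally ramified extension of $F$ of degree prime to $p$. The irreducible factors of $f$ are the \textbf{branches} of $R$.
\end{definition}

Taking $\O=\Fq[[x]]$ with $x$ transverse to all branches, we get every reduced plane curve singularity over $\Fq$ with rational branches and multiplicity less than $p$. We also get $y^a=x^b$, $\gcd(a,b)=1$, in every characteristic.

Consider a branch of degree $m$ with a root $\gamma$. Its \textbf{characteristic exponents} $\rho_1<\dots<\rho_g$ are the values of $v(\gamma-\gamma')$ over the conjugates $\gamma'\ne\gamma$. Let $h_i$ be the least common denominator of $\rho_1,\dots,\rho_i$, so that $h_0=1$ and $h_g=m$. Define the coprime pairs
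\[
a_i=h_i/h_{i-1},\qquad \nu_i=h_i(1+\rho_i).
\]
For coprime $a<\nu$ and an $a$-element subset $S\subseteq\{0,\dots,\nu-1\}$, put
\[
W_S=\frac{(z^\nu;z^\nu)_\infty^{a-1}}{(z;z)_\infty^{a-1}}\prod_{\substack{i,j\in S\\ i<j}}\theta(z^{j-i};z^\nu).
\]
These are the normalized characters of the minimal model $W_a(a,\nu)$, see \cite{FW}. Let $\cW_{a,\nu}\subseteq\R$ be their $\Q$-span. Since $W_S$ is unchanged when $S$ is rotated modulo $\nu$, its dimension is at most the rational Catalan number $\frac1\nu\binom\nu a$. A product of $\Q$-subspaces of $\R$ will mean the span of the products of their elements. Define
\[
\cW_R=\prod_{\text{branches}}\ \prod_{i=1}^g(\cW_{a_i,\nu_i})^{m/h_i}.
\]
This is a finite-dimensional $\Q$-vector space spanned by infinite products. It depends only on $q$ and the characteristic exponents of the branches.

\begin{theorem}\label{thm:moments}
Let $R$ be a tame planar order with $s$ branches. For every finite $R$-module $N$, the moment $\cM_R(N)$ is finite, and
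\[
(z)_\infty^s\sum_M\frac{\abs{\Surj_R(M,N)}}{\abs{\Aut M}}\in\cW_R.
\]
\end{theorem}

\begin{theorem}\label{thm:values}
Let $R$ be a tame planar order. For every integer $k\ge0$, the series $\Nhat_R(t)$ converges at $t=q^k$, and $\Nhat_R(q^k)\in\cW_R$.
\end{theorem}

\begin{example}
For the cusp, $\cW_R=\cW_{2,5}$ is spanned by the Rogers--Ramanujan products $1/\theta(z;z^5)$ and $1/\theta(z^2;z^5)$. By \eqref{eq:cusp}, Theorem \ref{thm:values} says that $\sum_n z^{n^2-2kn}/(z)_n$ is a combination of the two. This is known from the identities of Garrett, Ismail and Stanton \cite{GIS}. For $R=\Fq[[T^4,T^6+T^7]]$ with $q$ odd, we have $\cW_R=\cW_{2,5}^2\,\cW_{2,11}$, so fifteen products account for all moments and all the special values.
\end{example}

\begin{corollary}\label{cor:main}~
\begin{enumerate}
\item Let $R=\Fq[[x,y]]/(f)$ be a tame planar order with one branch. There are $c_1,c_2,\ldots\in(z)_\infty^{-1}\cW_R$ such that, for every $J$, as $n\to\infty$,
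\[
\frac{\abs{C_n(R)}}{\abs{\GL_n(\Fq)}}=\sum_{k=1}^{J-1}c_k\,q^{-kn}+O(q^{-Jn}).
\]
\item Fix $q$. As $R$, $N$ and $k$ vary, all the numbers in Theorems \ref{thm:moments} and \ref{thm:values} are algebraic over $\Q(j)$, where $j$ is the modular invariant at the nome $q^{-1}$. In particular, any two of them are algebraically dependent.
\end{enumerate}
\end{corollary}

Both theorems are deduced from a statement about Quot schemes of finite rank. Put
\[
Z_r(N)=\sum_{L\subseteq R^r}\abs{R^r/L}^{-r}\,\abs{\Surj_R(L,N)},
\]
where $L$ runs over submodules of finite index. Thus $Z_r(0)$ is the rank-$r$ Quot zeta function of \cite{HJ1} at $t=q^{-r}$.

\begin{theorem}\label{thm:finite}
For $R$ and $N$ as in Theorem \ref{thm:moments}, there are $J_0\in\Z$ and $c_j\in(z)_\infty^{-s}\cW_R$ $(j\ge J_0)$ such that, for every $J$, as $r\to\infty$,
\[
Z_r(N)=\sum_{J_0\le j<J}c_j\,z^{jr}+O(z^{Jr}).
\]
If $N=0$, one may take $J_0=0$.
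\end{theorem}

\subsection{Further questions}
Our proof does not cover wildly ramified or non-rational branches. It gives no closed formula for the rational coefficients in general, and it does not show that they are polynomial in $q^{\pm1}$. We also do not know whether the moments span all of $\cW_R$, or whether $\Nhat_R(q^{k})\in\cW_R$ for $k<0$.

\subsection{Methods and strategies}
Lattices of rank $r$ are counted by the orbital integral $\mu_r$ of the non-regular element $\gamma^{\oplus r}$. This viewpoint appears in \cite{HJ2} and is the basis of \cite{Ob}, which builds on work of Waldspurger \cite{Wa} and Kivinen--Tsai \cite{KT}. The test functions in those works have depth zero. The test function $\abs{\Surj(L,N)}$ has arbitrarily large depth, and its orbital integrals depend on more than the topology of the singularity.

What saves us is that the Fourier transform of this test function is supported on matrices whose polar part has length at most $\len N$, however large $r$ is. We therefore split the Fourier transform of $\mu_r$ according to the sizes of the eigenvalues. For each characteristic exponent there are two ingredients.
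\begin{enumerate}
\item Large eigenvalues factor out exactly (Proposition \ref{prop:peel}). Only boundedly many of them can occur, so they only shift $r$ and multiply by powers of $q^r$.
\item On small eigenvalues, $\mu_r$ is a determinant in nilpotent orbital integrals (Theorem \ref{thm:det}). As $r\to\infty$, Macdonald's identity turns this determinant into the products $W_S$.
\end{enumerate}
The module $N$ enters only through coefficients in a Hall algebra, which we never need to compute.

Several tools are borrowed. The homogeneity and descent arguments follow Howe \cite{Ho}, DeBacker \cite{De} and Kim--Murnaghan \cite{KM}. We prove the versions we need, because the matrix size tends to infinity while $p$ stays fixed. The use of a $q$-difference equation and Cramer's rule in \S\ref{sec:det} parallels \cite{HLO}, and the determinant is modeled on the one for cylindric partitions \cite{GeK}. Lemma \ref{lem:hall} is a variant of the moment computation for products of random matrices in \cite{NVP}. The case $N=0$ of Theorem \ref{thm:moments} is not new for branches over $\Fq$: it is contained in \cite{Ob}, where the same moduli $\nu_i$ appear.

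\subsection{Organization and structure of proof}
In \S\ref{sec:reduction} we deduce the other results from Theorem \ref{thm:finite}. The algebra of invariant distributions is set up in \S\ref{sec:dist}, with one proof deferred to Appendix \ref{app}. Large and small eigenvalues are treated in \S\ref{sec:descent} and \S\ref{sec:det}. Theorem \ref{thm:finite} is proved in \S\ref{sec:proof}, by induction on the characteristic exponents.

\section{From Quot schemes to moments and special values}\label{sec:reduction}
In this section we assume Theorem \ref{thm:finite}. Let $\rk M$ denote the minimal number of generators of $M$, and let $N^\vee$ denote the Pontryagin dual of $N$.

\begin{proof}[Proof of Theorem \ref{thm:moments}]
A submodule $L\subseteq R^r$ with a surjection $L\to N$ is the same as a submodule $L'\subseteq R^r$ (the kernel) with an injection $N\to R^r/L'$. By Nakayama's lemma, $\abs{\Surj(R^r,M)}=\abs M^r(z)_r/(z)_{r-\rk M}$, as in \cite[\S2]{HJ1}. Hence
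\begin{equation}\label{eq:limit}
\abs N^{-r}Z_r(N)=\sum_M\frac{(z)_r}{(z)_{r-\rk M}}\,\frac{\abs{\Inj(N,M)}}{\abs{\Aut M}}.
\end{equation}
By monotone convergence and duality, this tends to $\cM_R(N^\vee)$.

We check that the limit is finite. Let $w_j$ be the sum of $1/\abs{\Aut M}$ over $M$ with $\rk M=j$. Formula \eqref{eq:limit} with $N=0$ and Euler's identity give
\[
\sum_j w_jX^j=(X;z)_\infty\sum_r\frac{Z_r(0)}{(z)_r}X^r.
\]
By Theorem \ref{thm:finite} with $J_0=0$, the last sum continues meromorphically to $\C$, with at most simple poles at $X=1,q,q^2,\dots$. These are cancelled by $(X;z)_\infty$, so the left-hand side is entire. Since $\abs{\Surj(M,N)}\le\abs N^{\rk M}$, all moments are finite.

Thus \eqref{eq:limit} converges, and its limit must be the constant term of its expansion in powers of $z^r$. That term lies in $(z)_\infty^{-s}\cW_R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:values}]
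Write $\abs M^k=\abs{\Hom(R^k,M)}$ and sort the homomorphisms by their kernel $L$ and cokernel $M'$. Counting extensions gives
\[
\Zhat_R(q^kt)=\sum_{L\subseteq R^k}t^{\len N}\,V_L(t),\qquad
V_L(t)=\sum_{M'}\frac{\abs{\Ext^1_R(M',N)}}{\abs{\Hom_R(M',N)}}\,\frac{t^{\len M'}}{\abs{\Aut M'}},\qquad N=R^k/L.
\]
The series $V_L$ has nonnegative coefficients, and $V_L(1)=\cM_R(N^\vee)$. Since $R$ is Gorenstein of dimension one, $\Ext^i(M',R)$ vanishes for $i\neq1$ and has cardinality $\abs{M'}$ for $i=1$. The long exact sequence of $0\to L\to R^k\to N\to0$ then gives
\[
\frac{\abs{\Ext^1(M',N)}}{\abs{\Hom(M',N)}}=\abs{M'}^k\,\frac{\abs{\Ext^2(M',L)}}{\abs{\Ext^1(M',L)}}.
\]
So $V_L$ depends only on the isomorphism class of $L$. There are finitely many classes, by the Jordan--Zassenhaus theorem.

The sum of $t^{\len(R^k/L')}$ over all $L'\subseteq R^k$ isomorphic to $L$ has the form $P_L(t)/(t;q)_k^s$ with $P_L\in\Z[t]$ \cite{BR}. Indeed, up to a monomial it is the zeta integral of the indicator function of $\Hom(L,R^k)$ for the trivial representation, so \cite[Theorem 3.3]{GJ} applies in any characteristic. Therefore
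\[
\Nhat_R(q^kt)=(zt;z)_\infty^s\sum_{[L]}P_L(t)V_L(t).
\]
The right-hand side converges absolutely for $\abs t\le1$, and Theorem \ref{thm:moments} places its value at $t=1$ in $\cW_R$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
(a) By Theorem \ref{thm:values}, $\Zhat_R(t)=\Nhat_R(t)/(zt;z)_\infty$ is meromorphic on $\C$, with at most simple poles at $t=q^k$, $k\ge1$. Take $c_k=\Nhat_R(q^k)/\big((z)_\infty(q;q)_{k-1}\big)$.

(b) Up to a rational power of $z$, each $W_S$ is the value of a product of Siegel functions and an eta quotient of weight zero. This is a modular unit with algebraic Fourier coefficients, so it is integral over $\overline\Q[j]$ \cite[Chapter 2]{KL}.
\end{proof}

\section{Invariant distributions on matrix algebras}\label{sec:dist}
\subsection{Notation setup}
Put $\g_n=\Mat_n(F)$ and $G_n=\GL_n(F)$. We often drop the index $n$. Give $\O$ volume $1$, and give $G_n$ the Haar measure $\abs{\det g}^{-n}dg$. Fix an additive character $\psi$ of $F$ that is trivial on $\O$ but not on $\varpi^{-1}\O$. Set $\hat\varphi(Z)=\int\varphi(\gamma)\psi(-\tr Z\gamma)\,d\gamma$, and for a distribution $T$ set $\hat T(\hat\varphi)=T(\varphi)$. Over a finite extension of $F$ we use the same conventions, with its own normalized valuation.

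Let $\cD_n$ be the space of conjugation-invariant distributions on $\g_n$, and let $\cD=\bigoplus_{n\ge0}\cD_n$. The product of $T'\in\cD_{n'}$ and $T''\in\cD_{n''}$ is their parabolic induction. That is, $(T'T'')(\varphi)$ is the value of $T'\otimes T''$ on
\begin{equation}\label{eq:induction}
(\gamma',\gamma'')\longmapsto\frac{(z)_{n'+n''}}{(z)_{n'}(z)_{n''}}\int_{G(\O)}\int\varphi\Big(g\begin{bmatrix}\gamma'&u\\0&\gamma''\end{bmatrix}g^{-1}\Big)\,du\,dg.
\end{equation}
Here $dg$ is the probability measure, and the constant is the volume of the Grassmannian. It is standard that $\cD$ is an associative algebra and that $T\mapsto\hat T$ is an automorphism of it. It is commutative, because invariant distributions are fixed by transposition \cite{GK}.

Let $\g^{\ge\rho}$ (resp.\ $\g^{>\rho}$) be the open and closed set of matrices whose eigenvalues all have valuation $\ge\rho$ (resp.\ $>\rho$). The distributions supported there form a subalgebra $\cD^{\ge\rho}$ (resp.\ $\cD^{>\rho}$).

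For $c\in F$, let $e_n(c)\in\cD_n$ be evaluation at the scalar matrix $c$. Put $e_n=e_n(0)$, and $e_n=0$ for $n<0$. More generally, let $f$ be monic and separable, and let $K=F[y]/(f)$. Viewing $y$ as an endomorphism of the $F$-vector space $K^r$, define the \textbf{rank-$r$ orbital integral}
\begin{equation}\label{eq:orbital}
\mu_r(f)(\varphi)=\abs{\disc f}^{r^2/2}\int_{G/\GL_r(K)}\varphi(gyg^{-1})\,dg.
\end{equation}
We write $\mu_r(\gamma)$ when $f$ is the minimal polynomial of $\gamma$, so $\mu_r(c)=e_r(c)$ for $c\in F$. Parabolic descent of orbital integrals says that
\begin{equation}\label{eq:mult}
\mu_r(f_1f_2)=\mu_r(f_1)\,\mu_r(f_2)\quad\text{for coprime }f_1,f_2.
\end{equation}

\subsection{Norms}
A \textbf{norm} on $V=F^n$ is a function $\alpha\colon V\to\R\cup\{\infty\}$ of the form $\alpha(\sum c_ix_i)=\min_i(v(c_i)+\theta_i)$, for some basis $(x_i)$ and real numbers $\theta_i$ \cite{GI}. Such a basis is said to \textbf{split} $\alpha$. The \textbf{type} of $\alpha$ is the multiset $d=(d_\theta)_{\theta\in\R/\Z}$ of the $\theta_i$ modulo $\Z$. Norms of the same type are conjugate, and the stabilizer $G_\alpha$ has volume
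\begin{equation}\label{eq:vol}
\vol G_\alpha=z^{(n^2-\sum_\theta d_\theta^2)/2}\prod_\theta(z)_{d_\theta}.
\end{equation}
The associated graded $\gr V$ is a graded free module over $\gr F=\Fq[\varpi^{\pm1}]$. Every homogeneous basis of it lifts to a splitting basis, and $G_\alpha$ surjects onto its graded automorphism group.

Let $\g_{\alpha,\ge\kappa}$ be the lattice of all $\gamma$ with $\alpha(\gamma x)\ge\alpha(x)+\kappa$ for every $x\neq0$, and define $\g_{\alpha,>\kappa}$ similarly. An element $\gamma\in\g_{\alpha,\ge\kappa}$ has a \textbf{leading term} $\bar\gamma$, an endomorphism of $\gr V$ of degree $\kappa$. We use three elementary facts.
\begin{enumerate}[label=\textup{(N\arabic*)}]
\item $\g^{\ge\kappa}=\bigcup_\alpha\g_{\alpha,\ge\kappa}$.
\item For $\gamma\in\g_{\alpha,\ge\kappa}$, the number of eigenvalues of valuation exactly $\kappa$ is the rank of the invertible part in the Fitting decomposition of $\bar\gamma$. If this number is $n$, then $\alpha(\gamma x)=\alpha(x)+\kappa$ for all $x$.
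\item Under the pairing $\psi(\tr Z\gamma)$, the annihilators of $\g_{\alpha,>\kappa}$ and $\g_{\alpha,\ge\kappa}$ are $\g_{\alpha,\ge-1-\kappa}$ and $\g_{\alpha,>-1-\kappa}$, respectively.
\end{enumerate}

Fix $\rho\ge0$. For a $G_\alpha$-invariant test function $\Phi$ supported on $\g_{\alpha,\ge\rho}$, put
\[
\pair{T,\Phi}=T(\Phi)/\vol G_\alpha .
\]
When $\Phi$ is the indicator function of $\g_{\alpha,\ge\rho}$ and $\alpha$ has type $d$, we write $T[d]$ for this number. By (N1), an element of $\cD^{\ge\rho}$ is determined by its pairings with all $\Phi$.

Let $\omega_d(\theta)=\sum_{\theta\le\theta'<\theta+\rho}d_{\theta'}$, where $\theta'$ runs over real numbers, and let $B(d',d'')=\sum_{\theta\in\R/\Z}d''_\theta\,\omega_{d'}(\theta)$.

\begin{lemma}\label{lem:product}
Let $\alpha$ have type $d$. For each decomposition $d=d'+d''$ into types of sizes $n'$ and $n''$, choose a corresponding splitting $(V,\alpha)=(V',\alpha')\oplus(V'',\alpha'')$. Let $\Phi_{d',d''}(\gamma',\gamma'')$ be the average of $\Phi\left[\begin{smallmatrix}\gamma'&u\\0&\gamma''\end{smallmatrix}\right]$ over $u\in\Hom(V'',V')_{\ge\rho}$. Then
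\[
\pair{T'T'',\Phi}=\sum_{d'+d''=d}z^{B(d',d'')}\pair{T'\otimes T'',\Phi_{d',d''}}.
\]
\end{lemma}
\begin{proof}
The outer integral in \eqref{eq:induction} is an integral over the Grassmannian, whose $G_\alpha$-orbits are indexed by the type $d'$ of the restricted norm. The orbit of $V'$ contributes $(T'\otimes T'')(\int\Phi\,du)$ multiplied by
\[
\frac{\vol G_\alpha}{\vol G_{\alpha'}\,\vol G_{\alpha''}\,\vol\Hom(V'',V')_{\ge0}}.
\]
A count of matrix entries shows that $\Hom(V'',V')_{\ge\rho}$ has index $q^{B(d',d'')}$ in $\Hom(V'',V')_{\ge0}$.
\end{proof}

\subsection{Levels}
On the Fourier side, the \textbf{level} of an eigenvalue $\lambda$ of $Z$ is $-1-v(\lambda)$. Let $U_{\tau,k}\subseteq\g_n$ be the set of $Z$ whose levels are all $\le\tau$, with exactly $k$ of them equal to $\tau$. It is open and closed. By the theory of Newton polygons, it is empty unless $k\tau\in\Z$.

Let $\Pi_{\tau,k}$ be the projector on $\cD_n$ that multiplies $\hat T$ by the indicator function of $U_{\tau,k}$. On $\cD_n$, put
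\[
\Pi_{<\tau}=\Pi_{\tau,0},\qquad \Pi_\tau=\Pi_{\tau,n},\qquad \Pi_{\le\tau}=\sum_k\Pi_{\tau,k}.
\]
These three maps are algebra endomorphisms of $\cD$, since the eigenvalues of a block triangular matrix are those of its blocks. Translation by a scalar $c\in F$ is an algebra automorphism $t_c$ of $\cD$. It multiplies $\hat T$ by $\psi(c\tr Z)$, so it commutes with all the projectors.

\begin{lemma}\label{lem:peel_e}
We have $\Pi_{\le\tau}e_n=\sum_{k}q^{(1+\tau)k(n-k)}(\Pi_\tau e_k)(\Pi_{<\tau}e_{n-k})$, and likewise for $e_n(c)$.
\end{lemma}
\begin{proof}
The transform $\hat e_n$ is the Haar measure. A matrix $Z\in U_{\tau,k}$ has a unique stable $k$-dimensional subspace $V'$ on which all levels equal $\tau$. The map $(V',Z)\mapsto Z$ has Jacobian $\prod\abs{\lambda'-\lambda''}=q^{(1+\tau)k(n-k)}$, where $\lambda'$ and $\lambda''$ run over the eigenvalues on $V'$ and $V/V'$. So the $k$-th summand is $\Pi_{\tau,k}e_n$. For $e_n(c)$, apply $t_c$.
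\end{proof}

Suppose $\rho=b/a$ in lowest terms. A \textbf{special function of rank $k$} is the function $\psi(\tr Z_1\gamma)$ on $\g_{\alpha,\ge\rho}$, extended by zero, for data of the following kind:
\begin{itemize}
\item $(V,\alpha)=(V_1,\alpha_1)\oplus(V_2,\alpha_2)$ with $\dim V_1=k$, and no finite value of $\alpha_1$ is congruent to a value of $\alpha_2$ modulo $\frac1a\Z$;
\item $Z_1\in\End(V_1)_{\ge-1-\rho}$ has invertible leading term, and is extended by zero on $V_2$.
\end{itemize}
Its Fourier transform is supported in $U_{\rho,k}$. The special functions of rank $0$ are the indicator functions of the lattices $\g_{\alpha,\ge\rho}$.

The next statement is proved in Appendix \ref{app}.

\begin{proposition}[Homogeneity]\label{prop:howe}
Let $T\in\cD_n^{\ge\rho}$ and $\tau\ge\rho$.
\begin{enumerate}
\item Suppose that $T(\varphi)=0$ for every norm $\alpha$ and every $\varphi$ supported in $\g_{\alpha,\ge\rho}$ with $\hat\varphi$ supported in $U_{\tau,k}\cap\g_{\alpha,\ge-1-\tau}$. Then $\Pi_{\tau,k}T=0$.
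\item If $\rho$ is rational and $T$ kills all special functions of rank $k$, then $\Pi_{\rho,k}T=0$.
\end{enumerate}
\end{proposition}

\begin{corollary}\label{cor:support}
The projector $\Pi_{\tau,k}$ preserves $\cD^{\ge\rho}$ if $\tau\ge\rho$, and preserves $\cD^{>\rho}$ if $\tau>\rho$.
\end{corollary}
\begin{proof}
Let $P$ be multiplication by the indicator function of $\g^{\ge\rho}$. The sets $U_{\rho,0}$ and $U_{\tau,k}$ ($\tau\ge\rho$, $k\ge1$) form a locally finite partition of $\g_n$. Let $\Pi$ be the projector of one part. For any $T$, the distribution $P(1-\Pi)T$ kills the functions in Proposition \ref{prop:howe}(a), so $\Pi P(1-\Pi)=0$. This holds for every part, so $P$ commutes with all these projectors and with their sums. For the second claim, note that $\g_n^{>\rho}=\g_n^{\ge\rho'}$ for $\rho'$ slightly larger than $\rho$.
\end{proof}

\section{Descent and large eigenvalues}\label{sec:descent}
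\subsection{Notation setup}
In this section and the next, $\rho=b/a>0$ is in lowest terms and $p\nmid a$. Fix $\gamma_0\in\overline F$ with $v(\gamma_0)=\rho$ and $\gamma_0^a\in F$. The field $E=F(\gamma_0)$ is totally ramified of degree $a$, and $\gamma_0$ has normalized valuation $b$ in $E$.

Let $V=E^n$. Write $\h=\End_E(V)\subseteq\g=\End_F(V)$, and let $H\subseteq G$ be the unit groups. A norm $\alpha$ is an \textbf{$E$-norm} if $\alpha(cx)=v(c)+\alpha(x)$ for all $c\in E$. In that case $a\alpha$ is a norm over $E$, with stabilizer $H_\alpha$. The types of $E$-norms are the \textbf{periodic} types, meaning those invariant under translation by $1/a$. Two $E$-norms of the same type are $H$-conjugate. If $d'$ is periodic of size $n'$, then $\omega_{d'}$ is constant, so
\begin{equation}\label{eq:Bperiodic}
B(d',d'')=\rho\,n'n''\quad\text{for every type $d''$ of size $n''$.}
\end{equation}

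\begin{lemma}\label{lem:Enorm}
Let $\gamma=\gamma_0+\eta$ with $\eta\in\h^{>b}$, and let $w=\gamma^a/\gamma_0^a$. Then $\gamma_0=\gamma w^{-1/a}\in\gamma\,\O[w]$. If $\gamma\in\g_{\alpha,\ge\rho}$, then $\alpha$ is an $E$-norm, and $\bar\gamma_0$ is a polynomial in $\bar\gamma$.
\end{lemma}
\begin{proof}
We have $w=(1+\eta/\gamma_0)^a$ with $\eta/\gamma_0$ topologically nilpotent. As $p\nmid a$, the binomial series for $w^{-1/a}$ converges in $\O[w]$. This proves the first claim.

If $\gamma\in\g_{\alpha,\ge\rho}$, then by (N2), $\gamma$ shifts $\alpha$ by exactly $\rho$. Hence $w$ and $w^{-1/a}$ lie in $G_\alpha$, so $\gamma_0$ also shifts $\alpha$ by $\rho$ and $\bar\gamma_0$ is a polynomial in $\bar\gamma$. A uniformizer $\pi=\varpi^i\gamma_0^j$ of $E$ then shifts $\alpha$ by $1/a$. Since $\O_E=\O[\pi]$, it follows that $\alpha$ is an $E$-norm.
\end{proof}

\subsection{The descent map}
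Define $D\colon\cD_n^{>b}(E)\to\cD_{an}^{\ge\rho}(F)$ by
\[
(DT)(\varphi)=z^{b(a-1)n^2/2}\int_{G/H}T\big(\eta\mapsto\varphi(g(\gamma_0+\eta)g^{-1})\big)\,dg.
\]
By Lemma \ref{lem:Enorm}, $g\gamma_0g^{-1}$ is a continuous function of $g(\gamma_0+\eta)g^{-1}$. The orbit of $\gamma_0$ is closed, so the integrand has compact support.

\begin{proposition}\label{prop:descent}~
\begin{enumerate}
\item If $\alpha$ is an $E$-norm, then $\pair{DT,\Phi}=z^{b(a-1)n^2/2}\pair{T,\Phi(\gamma_0+\cdot)|_\h}$. If the type of $\alpha$ is not periodic, then $\pair{DT,\Phi}=0$.
\item $D$ is an algebra homomorphism.
\item For $\tau>\rho$, we have $D\,\Pi_{a\tau,k}=\Pi_{\tau,ak}\,D$, and $\Pi_{\tau,k'}D=0$ if $a\nmid k'$.
\item If $\eta$ is separable over $E$ and $v(\eta)>\rho$, then $D\mu_r(\eta)=\mu_r(\gamma_0+\eta)$.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) By Lemma \ref{lem:Enorm}, $g$ contributes only if $g^{-1}\alpha$ is an $E$-norm. If $\alpha$ is an $E$-norm, these $g$ form the set $G_\alpha H/H$, which has volume $\vol G_\alpha/\vol H_\alpha$.

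(b) Compute $\pair{DT'\cdot DT'',\Phi}$ and $\pair{D(T'T''),\Phi}$ using (a) and Lemma \ref{lem:product}, where $T',T''$ have sizes $n',n''$ over $E$. Both are sums over decompositions into periodic types. The exponent $B$ equals $abn'n''$ over $F$ and $bn'n''$ over $E$. The difference is made up by the constant in the definition of $D$.

It remains to compare the two averages of $\Phi$. The projector $u\mapsto\frac1a\sum_{i=0}^{a-1}\gamma_0^iu\gamma_0^{-i}$ gives a splitting $\Hom_F(V'',V')=\Hom_E(V'',V')\oplus C$ that is compatible with the norms. Let $\gamma',\gamma''$ be the diagonal blocks. The map $u\mapsto u\gamma''-\gamma'u$ preserves $C$. Its eigenvalues on $C$ all have valuation $\rho$, because differences of distinct conjugates of $\gamma_0$ do. By (N2), it maps $C_{\ge0}$ onto $C_{\ge\rho}$. Conjugating by $\left[\begin{smallmatrix}1&u\\0&1\end{smallmatrix}\right]\in G_\alpha$, we see that $\Phi$ does not depend on the $C$-component of the upper right block. So the averages agree.

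(c) Let $k'\ge0$, and suppose $\Pi_{a\tau,k'/a}T=0$, which is no condition if $a\nmid k'$. We claim that $\Pi_{\tau,k'}DT=0$. As in Corollary \ref{cor:support}, applying the claim to every part of a partition proves (c).

We use Proposition \ref{prop:howe}(a). Let $\varphi$ be a function as described there. We may assume that $\varphi$ is $G_\alpha$-invariant and, by (a), that $\alpha$ is an $E$-norm. Cut $\hat\varphi$ along the cosets $Z+\g_{\alpha,>-1-\tau}$. This writes $\varphi$ as a sum of functions $\varphi_Z$, each supported in $\g_{\alpha,\ge\rho}$, invariant under conjugation by $1+\g_{\alpha,>0}$, and satisfying
\[
\varphi_Z(\gamma+X)=\psi(\tr ZX)\,\varphi_Z(\gamma)\qquad(X\in\g_{\alpha,\ge\tau}).
\]
Suppose $\varphi_Z(\gamma)\ne0$ for some $\gamma\in\gamma_0+\h^{>b}$. Conjugating by $1+u$ gives $\psi(\tr u[\gamma,Z])=1$ for all $u\in\g_{\alpha,\ge\tau-\rho}$. By (N3), $\bar Z$ commutes with $\bar\gamma$, and hence with $\bar\gamma_0$. After averaging over conjugation by powers of $\gamma_0$, we may thus take $Z\in\h$. In particular $a\mid k'$.

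For the pairing $\psi\circ\tr_F$ on $\h$, the Fourier transform of $\varphi_Z(\gamma_0+\cdot)|_\h$ is now supported in $\h\cap(Z+\g_{\alpha,>-1-\tau})\subseteq U_{\tau,k'}$. The different of $E/F$ is $(\pi^{a-1})$. So passing to the conventions of $E$ multiplies $Z$ by $\pi^{a-1}$, and turns level $\tau$ into level $a\tau$. The transform is therefore supported in $U_{a\tau,k'/a}$, and $T$ kills the function. By (a), $(DT)(\varphi)=0$.

(d) By Lemma \ref{lem:Enorm}, $F(\gamma_0+\eta)=E(\eta)$. Let $n_0$ be its degree over $E$. Both sides are integrals over $G/\GL_r(E(\eta))$. The constants agree because $\abs{\disc_F(\gamma_0+\eta)}_F=z^{b(a-1)n_0^2}\abs{\disc_E(\eta)}_E$.
\end{proof}

\subsection{Splitting off a level}
Fix $c'\in E$ with $v(c')>\rho$. Until the end of \S\ref{sec:det}, write
\[
\mu_r=\mu_r(\gamma_0+c')=De_r(c')\in\cD_{ar}^{\ge\rho}.
\]

\begin{proposition}\label{prop:peel}
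For every $\tau\ge\rho$,
\[
\Pi_{\le\tau}\mu_r=\sum_kq^{(1+a\tau)k(r-k)}(\Pi_\tau\mu_k)(\Pi_{<\tau}\mu_{r-k}).
\]
\end{proposition}
\begin{proof}
For $\tau>\rho$, apply $D$ to Lemma \ref{lem:peel_e} over $E$ at level $a\tau$.

Let $\tau=\rho$. As $U_{\rho,k'}$ is empty unless $a\mid k'$, we must show that the $k$-th summand equals $\Pi_{\rho,ak}\mu_r$. Both lie in $\cD^{\ge\rho}$ by Corollary \ref{cor:support}, and both are fixed by $\Pi_{\rho,ak}$. By Proposition \ref{prop:howe}(b), it suffices to pair them with the $G_\alpha$-average $\Phi$ of a special function of rank $ak$.

Let $d_1,d_2$ be the types of $\alpha_1,\alpha_2$. The type $d_1$ is periodic, because $\bar Z_1$ is invertible. The summands $\gr V_1$ and $\gr V_2$ live in different degrees, so $G_\alpha$ preserves them. Thus $\Phi$ is an average of functions $\psi(\tr Z\gamma)$ with $\bar Z$ invertible on $\gr V_1$ and zero on $\gr V_2$. In particular it is a function $\Phi_1$ of the $V_1$-block of $\gamma$.

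Apply Lemma \ref{lem:product} to $(\Pi_\rho\mu_k)(\Pi_{<\rho}\mu_{r-k})$. The average of $\psi(\tr Z\gamma)$ over the upper right block vanishes unless $\bar Z$ preserves $\gr V'$. In that case $\Pi_\rho\mu_k$ kills it unless $\bar Z$ is invertible on $\gr V'$. This forces $d'=d_1$, and \eqref{eq:Bperiodic} gives
\[
\pair{(\Pi_\rho\mu_k)(\Pi_{<\rho}\mu_{r-k}),\Phi}=z^{abk(r-k)}\pair{\mu_k,\Phi_1}\,\mu_{r-k}[d_2].
\]
On the other hand,
\[
\pair{\Pi_{\rho,ak}\mu_r,\Phi}=\pair{\mu_r,\Phi}=z^{(b(a-1)-1)k(r-k)}\pair{\mu_k,\Phi_1}\,\mu_{r-k}[d_2].
\]
Indeed, both sides vanish unless $d_2$ is periodic. If it is, we may take $\alpha_1,\alpha_2$ to be $E$-norms and use Proposition \ref{prop:descent}(a), noting that $\vol H_\alpha=z^{k(r-k)}\vol H_{\alpha_1}\vol H_{\alpha_2}$ by \eqref{eq:vol}. The two displays differ by the factor $q^{(1+b)k(r-k)}$, as required.
\end{proof}

\section{A determinant formula for small eigenvalues}\label{sec:det}
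Let $\Z^a_0$ be the set of $k=(k_0,\dots,k_{a-1})\in\Z^a$ with sum zero. Let $\varepsilon(k)$ be the sign of the map $i\mapsto i+bk_i$ if this map permutes $\Z/a$, and let $\varepsilon(k)=0$ otherwise. Put
\[
\cE_\nu(k)=\frac{\nu}{2a}\sum_ik_i^2+\frac1a\sum_i ik_i.
\]

\begin{theorem}\label{thm:det}
We have
\[
\Pi_{<\rho}\mu_r=z^{(a-1)r^2/2}\sum_{k\in\Z_0^a}\varepsilon(k)\,z^{\cE_{a+b}(k)}\prod_{i=0}^{a-1}\Pi_{<\rho}e_{r+k_i}.
\]
\end{theorem}

By Lemma \ref{lem:product}, $I=\{T:T[d]=0\text{ for all }d\}$ is a graded ideal of $\cD$. By Proposition \ref{prop:howe}(b), $\Pi_{<\rho}$ kills $I\cap\cD^{\ge\rho}$. So it suffices to prove the identity without the projectors, in the commutative ring $\cD/I$. We do so by showing that the generating series of the two sides solve the same difference equation.

\subsection{A factorization}
Let $\lambda_n\in\cD_n$ be the Haar measure, and put
\[
S_n(y)=\sum_{j=0}^n(-y)^jz^{j(j-1)/2}\,e_j\lambda_{n-j}.
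\]

\begin{lemma}\label{lem:roots}
Let $d$ be a type of size $n\ge1$. Then $S_n(z^{\lceil n\rho\rceil})[d]=0$. If $a\mid n$, then $S_n(z^{n\rho+1})[d]$ equals $z^{\rho n^2}$ if $d$ is periodic, and $0$ otherwise.
\end{lemma}
\begin{proof}
By \eqref{eq:vol}, we have $\lambda_n[d]=z^{B(d,d)}/\prod_\theta(z)_{d_\theta}$ and $z^{j(j-1)/2}e_j[d']=\prod_\theta z^{d'_\theta(d'_\theta-1)/2}/(z)_{d'_\theta}$. If $d=d'+d''$, then
\[
B(d',d'')+B(d'',d'')=B(d,d)-\sum_\theta d'_\theta\,\omega_d(\theta).
\]
Lemma \ref{lem:product} and the $q$-binomial theorem now give
\begin{equation}\label{eq:factor}
S_n(y)[d]=\lambda_n[d]\prod_\theta\big(yz^{-\omega_d(\theta)};z\big)_{d_\theta}.
\end{equation}
This vanishes at $y=z^l$ whenever $l$ is an integer with $\omega_d(\theta)-d_\theta<l\le\omega_d(\theta)$ for some $\theta$.

The function $\omega_d$ is a left-continuous integer-valued step function on $\R/\Z$ with mean $n\rho$. It drops by at most $d_\theta$ on passing $\theta$. Hence \eqref{eq:factor} vanishes at $z^l$ for all $l$ with $\min\omega_d<l\le\max\omega_d$. If $\omega_d$ is not constant, this range contains both $\lceil n\rho\rceil$ and $\lfloor n\rho\rfloor+1$.

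If $\omega_d$ is constant, then $d$ is periodic and $\omega_d=n\rho$. The product in \eqref{eq:factor} is then $0$ at $y=z^{n\rho}$ and $\prod_\theta(z)_{d_\theta}$ at $y=z^{n\rho+1}$. We conclude by \eqref{eq:Bperiodic}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:det}}
Consider the following series in $(\cD/I)[[X]]$:
\begin{align*}
\mathbf e(X)&=\sum_j(-1)^jz^{((1+\rho)j^2-j)/2}e_jX^j,&
\boldsymbol\lambda(X)&=\sum_nz^{-\rho n^2/2}\lambda_nX^n,\\
\boldsymbol\mu(X)&=\sum_r(-1)^rz^{((1+b)r^2-r)/2}\mu_rX^{ar},&
\mathbf f(X)&=\sum_{a\mid n}z^{-\rho n^2/2}S_n(z^{n\rho+1})X^n.
\end{align*}
We first show that
\begin{equation}\label{eq:qdiff}
\boldsymbol\mu(z^{1/a}X)=\mathbf f(X)\,\boldsymbol\mu(X).
\end{equation}
The coefficients of $\boldsymbol\mu$ and $\mathbf f$ vanish on non-periodic types. Encode such an element $T$ of degree $n$ by
\[
z^{-\rho n^2/2}\sum_{d\text{ periodic}}T[d]\prod_{\theta\in\R/\frac1a\Z}u_\theta^{d_\theta},
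\]
where the $u_\theta$ are variables. The encoding is injective, and it is multiplicative by Lemma \ref{lem:product} and \eqref{eq:Bperiodic}. By Lemma \ref{lem:roots}, it sends $\mathbf f(X)$ to $\prod_\theta(1-u_\theta X^a)^{-1}$. By Proposition \ref{prop:descent}(a) and \eqref{eq:vol}, it sends $\boldsymbol\mu(X)$ to
\[
\prod_\theta\sum_{j\ge0}\frac{z^{j(j-1)/2}(-u_\theta X^a)^j}{(z)_j}=\prod_\theta(u_\theta X^a;z)_\infty.
\]
This proves \eqref{eq:qdiff}.

Next, let a subscript $[i]$ denote the part of a series whose exponents $n$ satisfy $bn\equiv-i\pmod a$. The $X^n$-coefficient of $\mathbf e(z^{i/a}X)\boldsymbol\lambda(X)$ is $z^{-\rho n^2/2}S_n(z^{n\rho+i/a})$. Hence Lemma \ref{lem:roots} gives
\[
\sum_{j\in\Z/a}\mathbf e_{[i-j]}(z^{i/a}X)\,\boldsymbol\lambda_{[j]}(X)=
\begin{cases}1,&i=0;\\0,&0<i<a;\\ \mathbf f(X),&i=a.\end{cases}
\]
Let $\Delta(X)=\det\big(\mathbf e_{[i-j]}(z^{i/a}X)\big)_{0\le i,j<a}$, and let $\Delta'(X)$ be the minor with $0<i,j<a$. Both have constant term $1$. Solve for $\boldsymbol\lambda_{[0]}$ by Cramer's rule, once from the equations $0\le i<a$ and once from the equations $0<i\le a$. We obtain
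\[
\frac{\Delta'(X)}{\Delta(X)}=\boldsymbol\lambda_{[0]}(X)=\frac{\mathbf f(X)\Delta'(X)}{\Delta(z^{1/a}X)}.
\]
So $\Delta$ also satisfies \eqref{eq:qdiff}. A solution with constant term $1$ is unique, so $\boldsymbol\mu=\Delta$.

Finally, expand the $X^{ar}$-coefficient of $\Delta$, taking the term $e_{r+k_i}$ from row $i$. The corresponding permutation is $i\mapsto i+br+bk_i$, with sign $(-1)^{(a-1)br}\varepsilon(k)$. The power of $z$ is $((a+b)r^2-r)/2+\cE_{a+b}(k)$. Dividing by $(-1)^rz^{((1+b)r^2-r)/2}$ gives the stated formula, multiplied by $(-1)^{(a-1)(b+1)r}$. This sign is $1$ because $\gcd(a,b)=1$. \qed

\section{Modularity in the rank variable}\label{sec:proof}
\subsection{Sequences with modular expansions}
For a $\Q$-subspace $\cW\subseteq\R$, let $\cS(\cW)$ be the space of sequences $\xi\colon\Z\to\Q$ that vanish for $n<0$ and have an expansion
\begin{equation}\label{eq:expansion}
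\xi(n)=\sum_{J_0\le j<J}c_jz^{jn}+O(z^{Jn})\quad\text{for every }J,\qquad c_j\in\cW.
\end{equation}
This space is stable under $\xi(n)\mapsto z^{jn}\xi(n-k)$ for $j\in\Z$ and $k\ge0$. We also have $\cS(\cW)\cS(\cW')\subseteq\cS(\cW\cW')$. The basic example is $1/(z)_n=(z^{n+1};z)_\infty/(z)_\infty$, which lies in $\cS((z)_\infty^{-1}\Q)$.

\begin{lemma}\label{lem:theta}
Let $\nu>a$ with $\nu\equiv b\pmod a$, and let $\xi_0,\dots,\xi_{a-1}\in\cS(\cW)$. Then the sequence
\[
r\longmapsto\sum_{k\in\Z_0^a}\varepsilon(k)z^{\cE_\nu(k)}\prod_i\xi_i(r+k_i)
\]
lies in $\cS\big((z)_\infty^{a-1}\cW_{a,\nu}\cW^a\big)$. It is bounded if all the $\xi_i$ are.
\end{lemma}
\begin{proof}
Call $x\in\Z^a$ \emph{complete} if its entries are distinct modulo $a$ and $\sum_ix_i=\sum_ii$. Let $\sgn x$ be the sign of the permutation $i\mapsto x_i\bmod a$, and let $\lVert x\rVert=\sum_i(x_i^2-i^2)/2a$. This is an integer, as one sees by dividing each $x_i$ by $a$ with remainder: the quotients have sum zero, so the sum of their squares is even.

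If $\varepsilon(k)\ne0$, then $x=(i+\nu k_i)_i$ is complete and $\lVert x\rVert=\nu\cE_\nu(k)$. Also $a\cE_\nu(k)\in\Z$. Hence $\cE_\nu(k)\in\Z$, and our sequence takes rational values. It clearly vanishes for $r<0$.

The estimate \eqref{eq:expansion} holds uniformly for all $n\in\Z$, because the error term dominates when $n<0$. Choose a common $J_0\le0$ and multiply the expansions. For $r\ge0$ and some constant $C$, the error is
\[
O\big(z^{(J+(a-1)J_0)r}\,q^{C\sum_i\abs{k_i}}\big),
\]
which is summable against $z^{\cE_\nu(k)}$. We obtain an expansion whose coefficients are finite sums of elements of $\cW^a$ multiplied by the numbers
\[
\Theta_j=\sum_{k\in\Z_0^a}\varepsilon(k)\,z^{\cE_\nu(k)+j\cdot k},\qquad j\in\Z^a.
\]

To evaluate these, we use Macdonald's identity of type $A_{a-1}$ \cite{Mac}:
\[
\sum_{x\text{ complete}}\sgn(x)\,y^{\lVert x\rVert}\prod_it_i^{x_i-i}=(y;y)_\infty^{a-1}\prod_{i<i'}\theta(t_i/t_{i'};y).
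\]
Choose $l_i\in\{0,\dots,a-1\}$ with $\nu l_i\equiv i\pmod a$. Substitute $x_i=k_i+l_i$, $y=z^\nu$ and $t_i=z^{w_i}$, where $w_i=j_i+(i-\nu l_i)/a\in\Z$. The left-hand side becomes $\Theta_j$, up to a sign and an integer power of $z$. The right-hand side vanishes if two of the $w_i$ are congruent modulo $\nu$. Otherwise, by the quasi-periodicity of $\theta$, it is a rational multiple of $(z)_\infty^{a-1}W_S$, where $S$ is the set of residues of the $w_i$. The last assertion holds because $\sum_kz^{\cE_\nu(k)}$ converges.
\end{proof}

\subsection{The induction step}
Let $A$ be an associative $\C$-algebra, and let $h\ge1$ be an integer. An $A$-valued sequence is \textbf{$(h,\cW)$-good} if it is a finite sum of sequences $z^{(h-1)n^2/2}\xi(n)\beta$ with $\xi\in\cS(\cW)$ and $\beta\in A$. If $u$ is good, then so is
\begin{equation}\label{eq:closure}
n\longmapsto z^{jn}\beta\,u(n-k)\qquad(j\in\Z,\ k\ge0,\ \beta\in A).
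\end{equation}

\begin{definition}\label{def:adm}
Let $\sigma\ge0$. An algebra homomorphism $\chi\colon\cD^{>\sigma}\to A$ is \textbf{$(h,\cW)$-admissible} if there are $\tau_0>\sigma$ and $\ell\ge0$ such that
\begin{enumerate}
\item $\chi=\chi\circ\Pi_{\le\tau_0}$;
\item $\chi\circ\Pi_\tau$ vanishes on $\cD_n^{>\sigma}$ for all $n>\ell$ and $\tau>\sigma$;
\item for each $c\in F$ with $v(c)>\sigma$, the sequence $\chi(e_n(c))$ is $(h,\cW)$-good.
\end{enumerate}
\end{definition}
The compositions make sense by Corollary \ref{cor:support}.

\begin{proposition}\label{prop:step}
Let $\chi$ be $(h,\cW)$-admissible. Let $c\in F$ with $v(c)>\sigma$, and let $\gamma_0$ be as in \S\ref{sec:descent}, with $\rho>\sigma$. Then $\chi'=\chi\circ t_c\circ D\colon\cD^{>b}(E)\to A$ is $(ah,\cW')$-admissible with the same $\ell$, where
\[
\cW'=(z)_\infty^{a-1}\,\cW_{a,b+ah}\,\cW^a.
\]
\end{proposition}
\begin{proof}
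The map $\chi\circ t_c$ is again admissible, so we may assume $c=0$. We may also enlarge $\tau_0$ so that $\tau_0>\rho$. By Proposition \ref{prop:descent}(b)(c), $\chi'$ is a homomorphism satisfying conditions (a) and (b). It remains to show that $\chi(\mu_r)$ is $(ah,\cW')$-good, where $\mu_r=De_r(c')$ and $v(c')>\rho$.

Call $\tau\in[\rho,\tau_0]$ \emph{critical} if $k\tau\in\Z$ for some $1\le k\le\ell$. There are finitely many critical levels. If $\tau$ is not critical, then $\chi\circ\Pi_\tau$ vanishes in all positive degrees. By Lemma \ref{lem:peel_e} and Proposition \ref{prop:peel}, the maps $\chi\Pi_{\le\tau}$ and $\chi\Pi_{<\tau}$ then agree on every $e_n$ and every $\mu_r$. In each degree, only finitely many levels in $[\rho,\tau_0]$ occur. So on these elements, we pass between $\chi=\chi\Pi_{\le\tau_0}$ and $\chi\Pi_{<\rho}$ by crossing the critical levels one at a time.

\emph{Step 1: $\chi(\Pi_{<\rho}e_n)$ is $(h,\cW)$-good.} Lemma \ref{lem:peel_e} can be written as
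\[
\sum_nz^{(1+\tau)n^2/2}(\Pi_{\le\tau}e_n)X^n=\Big(\sum_kz^{(1+\tau)k^2/2}(\Pi_\tau e_k)X^k\Big)\sum_nz^{(1+\tau)n^2/2}(\Pi_{<\tau}e_n)X^n.
\]
The series in parentheses has an inverse $\sum_k\beta_kX^k$, with $\beta_k\in\Pi_\tau\cD_k^{>\sigma}$. Hence
\[
\chi(\Pi_{<\tau}e_n)=\sum_kz^{(1+\tau)(k^2/2-kn)}\chi(\beta_k)\,\chi(\Pi_{\le\tau}e_{n-k}).
\]
Only terms with $k\le\ell$ and $k\tau\in\Z$ survive, so this is a finite sum of operations \eqref{eq:closure}. Start from $\chi(e_n)$ and descend through the critical levels.

\emph{Step 2: $\chi(\Pi_{<\rho}\mu_r)$ is $(ah,\cW')$-good.} Apply $\chi$ to Theorem \ref{thm:det} and use Lemma \ref{lem:theta}. The exponents match because
\[
\frac{(a-1)r^2}2+\cE_{a+b}(k)+\frac{h-1}2\sum_i(r+k_i)^2=\frac{(ah-1)r^2}{2}+\cE_{b+ah}(k).
\]

\emph{Step 3: $\chi(\mu_r)$ is $(ah,\cW')$-good.} In Proposition \ref{prop:peel}, $\chi(\Pi_\tau\mu_k)$ vanishes unless $ak\le\ell$ and $ak\tau\in\Z$. So $\chi(\Pi_{\le\tau}\mu_r)$ is obtained from $\chi(\Pi_{<\tau}\mu_r)$ by a finite sum of operations \eqref{eq:closure}. Ascend through the critical levels.
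\end{proof}

\subsection{The Hall algebra of $N$}
Fix a finite $R$-module $N$, viewed as an $\O[y]$-module. Let $A$ be the algebra of complex functions on the isomorphism classes of subquotients of $N$, with the Hall product
\[
(\beta'\beta'')(M)=\sum_{M'\subseteq M}\beta'(M')\,\beta''(M/M').
\]
For $\gamma\in\g_n(\O)$, let $\Phi_M(\gamma)$ be the number of $\O$-linear surjections $\phi\colon\O^n\to M$ with $\phi\gamma=y\phi$. Extend $\Phi_M$ by zero, and define $\chi\colon\cD^{>0}\to A$ by $\chi(T)(M)=T(\Phi_M)/(z)_n$ for $T$ of degree $n$.

\begin{lemma}\label{lem:hall}
The map $\chi$ is a $(1,(z)_\infty^{-1}\Q)$-admissible homomorphism. If $\varpi N=0$, one may take $\ell=0$.
\end{lemma}
\begin{proof}
We use Lemma \ref{lem:product} with $\rho=0$ and the standard norm. Write $\phi=(\phi',\phi'')$, and let $M'$ be the image of $\phi'$. The condition $\phi\gamma=y\phi$ says that $\phi'\gamma'=y\phi'$ and $\phi'u=y\phi''-\phi''\gamma''$. For uniformly random $u$, the second equation has probability $\abs{M'}^{-n''}$ if $\phi''$ is $\O[y]$-linear modulo $M'$, and probability $0$ otherwise. Each map $\O^{n''}\to M/M'$ has $\abs{M'}^{n''}$ lifts to $M$. So the average of $\Phi_M$ over $u$ is $\sum_{M'}\Phi_{M'}(\gamma')\Phi_{M/M'}(\gamma'')$, and $\chi$ is a homomorphism.

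For fixed $\phi$ with kernel $L$, the set of $\gamma\in\g_n(\O)$ with $\phi\gamma=y\phi$ is empty or a coset of $\Hom(\O^n,L)$. The Fourier transform of its indicator function is supported on $\{Z:ZL\subseteq\O^n\}$. Since $L$ has colength at most $\len N$, such a $Z$ has $\varpi^{\len N}Z$ integral and $v(\det Z)\ge-\len N$. The first property gives condition (a) of Definition \ref{def:adm}. If all levels of $Z$ equal $\tau$, the second gives $n(1+\tau)\le\len N$, which is condition (b). If $\varpi N=0$, then $\varpi Z$ is integral and no positive level occurs.

Finally, $\Phi_M(c)$ is either $0$ for all $n$, or equal to $\abs{\Surj_\O(\O^n,M)}$, which is a polynomial in $q^n$ with rational coefficients. This gives condition (c).
\end{proof}

\subsection{Proof of Theorem \ref{thm:finite}}
Let $K=F[y]/(f)$, and let $q^\delta$ be the index of $R$ in its normalization. For an $R$-lattice $L\subseteq K^r$, write $[R^r:L]$ for the generalized index. Integrating over the $g\in\GL_r(K)$ with $gL\subseteq R^r$ gives
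\[
\sum_{L'\subseteq R^r,\ L'\cong L}[R^r:L']^{-r}=[R^r:L]^{-r}\,\frac{\vol\Hom_R(L,R^r)}{\vol\Aut L}=\frac{z^{\delta r^2}}{\vol\Aut L}.
\]
The second equality holds because $R$ is Gorenstein, so that $\Hom_R(-,R)$ preserves indices, and because $\vol\Mat_r(R)=z^{\delta r^2}$. On the other hand, decomposing \eqref{eq:orbital} into $G(\O)$-orbits gives
\[
\chi(\mu_r(f))(N)=\abs{\disc f}^{r^2/2}\sum_{[L]}\frac{\abs{\Surj_R(L,N)}}{\vol\Aut L}.
\]
By tameness, $\abs{\disc f}=z^{2\delta+\deg f-s}$. Let $\gamma_1,\dots,\gamma_s$ be roots of the branches, of degrees $m_1,\dots,m_s$. Using \eqref{eq:mult}, we find that $Z_r(N)$ is rational and that
\begin{equation}\label{eq:Zr}
Z_r(N)=\Big(\prod_{l=1}^sz^{-(m_l-1)r^2/2}\chi(\mu_r(\gamma_l))\Big)(N).
\end{equation}

Consider one branch, with root $\gamma$ and degree $m$. We have $F(\gamma)=F(\pi)$, where $\pi^m$ is a uniformizer of $F$. Expand $\gamma=\sum_{j>0}\zeta_j\pi^j$ with Teichm\"uller coefficients $\zeta_j\in\O$. Then $m\rho_i$ is the least $j$ such that $\zeta_j\neq0$ and $h_{i-1}j/m\notin\Z$. Put $\rho_0=0$ and
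\[
F_i=F(\pi^{m/h_i}),\qquad \eta_i=\sum_{j>m\rho_i}\zeta_j\pi^j.
\]
Then $\eta_{i-1}=c+\gamma_0+\eta_i$, where $c\in F_{i-1}$ and $\gamma_0=\zeta_{m\rho_i}\pi^{m\rho_i}$. Over the base field $F_{i-1}$, this is the situation of Proposition \ref{prop:step}, with
\[
E=F_i,\qquad a=a_i,\qquad b=h_i\rho_i,\qquad \sigma=h_{i-1}\rho_{i-1},\qquad h=h_{i-1},\qquad b+ah=\nu_i.
\]
Starting from Lemma \ref{lem:hall}, we obtain $(h_i,\cW_i)$-admissible homomorphisms $\chi_i$ over $F_i$, where
\[
(z)_\infty\cW_0=\Q,\qquad (z)_\infty\cW_i=\cW_{a_i,\nu_i}\big((z)_\infty\cW_{i-1}\big)^{a_i}.
\]
By Proposition \ref{prop:descent}(d), $\chi(\mu_r(\gamma))=\chi_i(\mu_r(\eta_i))$ for all $i$. Since $\eta_g\in F_g$, this equals $\chi_g(e_r(\eta_g))$. It is therefore $(m,\cW_g)$-good, with $(z)_\infty\cW_g=\prod_i(\cW_{a_i,\nu_i})^{m/h_i}$.

By \eqref{eq:Zr}, the sequence $Z_r(N)$ is a finite complex linear combination of sequences in $\cS((z)_\infty^{-s}\cW_R)$. These sequences and $Z_r(N)$ take rational values. Applying a $\Q$-linear projection $\C\to\Q$ to the coefficients, we conclude that $Z_r(N)$ itself lies in $\cS((z)_\infty^{-s}\cW_R)$.

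If $N=0$, then $\ell=0$ and there are no critical levels. Each factor of \eqref{eq:Zr} then arises from $1/(z)_n$ by repeated use of Lemma \ref{lem:theta} alone. So $Z_r(0)$ is bounded, and we may take $J_0=0$. \qed

\subsection{Explicit computations}
When $\varpi N=0$ there are no critical levels, and the proof gives closed formulas.

\begin{example}
For the cusp $y^2=x^3$ and $N=\Fq$, we obtain
\[
Z_r(\Fq)=\sum_{k\in\Z}(-1)^kz^{k(5k+1)/2}\,\frac{q^{r-k}+q^{r+k}-2}{(z)_{r-k}(z)_{r+k}}.
\]
Dividing by $q^r$ and letting $r\to\infty$ gives
\[
(z)_\infty\sum_M\frac{q^{\rk M}-1}{\abs{\Aut M}}=\frac1{\theta(z;z^5)}+\frac1{\theta(z^2;z^5)}.
\]
So the second Rogers--Ramanujan product, which the mass does not see, already appears in the first moment.
\end{example}

\begin{example}
Let $\xi(r)$ denote $Z_r(0)$ for the cusp. For $R=\Fq[[T^4,T^6+T^7]]$ with $q$ odd, we obtain
\[
Z_r(0)=\sum_{k\in\Z}(-1)^kz^{k(11k+1)/2}\,\xi(r-k)\,\xi(r+k).
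\]
At $r=1$ this gives
\[
(1-z)Z_1(0)=1+3z+4z^2+4z^3+4z^4+3z^5+2z^6+z^7+z^8.
\]
The coefficients are the even Betti numbers of the compactified Jacobian, as computed in \cite{Pi}.
\end{example}

\appendix
\section{Proof of the homogeneity statement}\label{app}
Both parts use the following perturbation of a norm $\alpha$. Let $0=M_{-1}\subseteq M_0\subseteq M_1\subseteq\cdots$ be a finite exhaustive filtration of $\gr V$ by graded submodules. Choose a splitting basis adapted to it. Define $\alpha_t$ by lowering the value of $\alpha$ by $jt$ on the basis vectors that first appear in $M_j$. Let $X\in\g_{\alpha,\ge\kappa}$. Inspecting matrix entries shows that, for all sufficiently small $t>0$ (independently of $X$):
\begin{itemize}
\item if $\bar XM_j\subseteq M_j$ for all $j$, then $X\in\g_{\alpha_t,\ge\kappa}$;
\item if $\bar XM_j\subseteq M_{j-1}$ for all $j$, then $X\in\g_{\alpha_t,\ge\kappa+t}$, and these $X$ form exactly $\g_{\alpha_t,>\kappa}$.
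\end{itemize}

\begin{proof}[Proof of Proposition \ref{prop:howe}(a)]
Put $U_\alpha=U_{\tau,k}\cap\g_{\alpha,\ge-1-\tau}$. By (N1) and (N2), these compact open sets cover $U_{\tau,k}$, and $U_\alpha$ is a union of cosets of $\g_{\alpha,>-1-\tau}$. For $\kappa\le\rho$, call $(\alpha,\kappa)$ \emph{active} if $T(\varphi)\ne0$ for some $\varphi$ supported in $\g_{\alpha,\ge\kappa}$ with $\hat\varphi$ supported in $U_\alpha$. Suppose $\Pi_{\tau,k}T\ne0$, so that active pairs exist.

There is an active pair with maximal $\kappa$. Indeed, after conjugation we may consider only norms split by the standard basis, with all $\theta_i\in[0,1]$. A maximizing sequence $(\alpha_l,\kappa_l)$ then has a subsequence converging to some $(\alpha,\kappa)$. For large $l$ in it, we have $\g_{\alpha_l,\ge\kappa_l}\subseteq\g_{\alpha,\ge\kappa}$ and $U_{\alpha_l}\subseteq U_\alpha$. So $(\alpha,\kappa)$ is active. By hypothesis, $\kappa<\rho\le\tau$.

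Cut $\varphi$ along the cosets of $\g_{\alpha,>\kappa}$, and then cut $\hat\varphi$ along the cosets of $\g_{\alpha,>-1-\tau}$. By (N3) and $\kappa<\tau$, each cut preserves the support condition on the other side. So we may assume that $\varphi$ is supported in one coset $Y+\g_{\alpha,>\kappa}$, and that $\hat\varphi$ is supported in one coset $Z+\g_{\alpha,>-1-\tau}$.

The first coset meets $\g^{\ge\rho}$, so $\bar Y$ is nilpotent by (N2). For $u\in\g_{\alpha,\ge\tau-\kappa}$, conjugation by $1+u$ multiplies $\varphi$ by the constant $\psi(\tr u[Y,Z])$. Since $T$ is invariant and $T(\varphi)\ne0$, this constant is $1$. By (N3), $\bar Y$ and $\bar Z$ commute.

Now take $M_j=\ker\bar Y^j$. This filtration is lowered by $\bar Y$ and preserved by $\bar Z$. For small $t>0$, the same $\varphi$ shows that $(\alpha_t,\kappa+t)$ is active. This contradicts the maximality of $\kappa$.
\end{proof}

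\begin{proof}[Proof of Proposition \ref{prop:howe}(b)]
Fix $\alpha$. For $Z\in\g_{\alpha,\ge-1-\rho}$, let $\varphi_{\bar Z}$ be the function $\psi(\tr Z\gamma)$ on $\g_{\alpha,\ge\rho}$, extended by zero. The number $T(\varphi_{\bar Z})$ depends only on the graded conjugacy class of $\bar Z$. By part (a), it suffices to show that it vanishes whenever the invertible part $\bar Z_1$ of $\bar Z$ has rank $k$. We use descending induction on the sum of the ranks of $\ker\bar Z^j$ over $1\le j\le n$.

Let $M_0$ be the summand on which $\bar Z$ is invertible, and let $M_j=M_0\oplus\ker\bar Z^j$. Choose the adapted basis compatibly with the Fitting decomposition, so that it gives a splitting $V=V_1\oplus V_2$. Lift $\bar Z_1$ to $Z_1\in\End(V_1)$. For small $t>0$, the pair $(\alpha_t,Z_1)$ defines a special function of rank $k$. Its Fourier transform is a positive multiple of the indicator function of $Z_1+\g_{\alpha_t,>-1-\rho}$. Hence
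\[
\sum_{\bar X}T(\varphi_{\bar Z_1+\bar X})=0,
\]
where $\bar X$ runs over the endomorphisms of degree $-1-\rho$ with $\bar XM_j\subseteq M_{j-1}$ for all $j$.

One of the endomorphisms $\bar Z_1+\bar X$ is $\bar Z$ itself. Each of them is conjugate to $\bar Z_1\oplus\bar Z'$, where $\bar Z'$ is nilpotent on $\gr V_2$ and $\ker(\bar Z')^j\supseteq\ker\bar Z^j$ for all $j$. If some inclusion is strict, the term vanishes by induction. Otherwise the graded Jordan types agree, and the term equals $T(\varphi_{\bar Z})$. Therefore $T(\varphi_{\bar Z})=0$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BR} C.~J. Bushnell and I.~Reiner, Zeta functions of arithmetic orders and Solomon's conjectures, \emph{Math. Z.} 173 (1980).
\bibitem{CL} H.~Cohen and H.~W. Lenstra, Jr., Heuristics on class groups of number fields, in \emph{Number Theory, Noordwijkerhout 1983}, Lecture Notes in Math. 1068, Springer, 1984.
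\bibitem{De} S.~DeBacker, Homogeneity results for invariant distributions of a reductive $p$-adic group, \emph{Ann. Sci. \'Ecole Norm. Sup.} 35 (2002).
\bibitem{FW} O.~Foda and T.~A. Welsh, Cylindric partitions, $W_r$ characters and the Andrews--Gordon--Bressoud identities, \emph{J. Phys. A} 49 (2016).
\bibitem{GIS} K.~Garrett, M.~E.~H. Ismail and D.~Stanton, Variants of the Rogers--Ramanujan identities, \emph{Adv. in Appl. Math.} 23 (1999).
\bibitem{GK} I.~M. Gelfand and D.~A. Kazhdan, Representations of the group $\GL(n,K)$ where $K$ is a local field, in \emph{Lie Groups and Their Representations}, Halsted, 1975.
\bibitem{GeK} I.~M. Gessel and C.~Krattenthaler, Cylindric partitions, \emph{Trans. Amer. Math. Soc.} 349 (1997).
\bibitem{GJ} R.~Godement and H.~Jacquet, \emph{Zeta Functions of Simple Algebras}, Lecture Notes in Math. 260, Springer, 1972.
\bibitem{GI} O.~Goldman and N.~Iwahori, The space of $\mathfrak p$-adic norms, \emph{Acta Math.} 109 (1963).
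\bibitem{Ho} R.~Howe, The Fourier transform and germs of characters (case of $\GL_n$ over a $p$-adic field), \emph{Math. Ann.} 208 (1974).
\bibitem{H} Y.~Huang, Mutually annihilating matrices, and a Cohen--Lenstra series for the nodal singularity, \emph{J. Algebra} 619 (2023).
\bibitem{HJ1} Y.~Huang and R.~Jiang, Punctual Quot schemes and Cohen--Lenstra series of the cusp singularity, arXiv:2305.06411.
\bibitem{HJ2} Y.~Huang and R.~Jiang, Motivic Coh and Quot zeta functions of singular curves, arXiv:2312.12528.
\bibitem{HJO} Y.~Huang, R.~Jiang and A.~Oblomkov, Quot scheme of points on torus knot singularities, arXiv:2608.16086.
\bibitem{HLO} Y.~Huang, K.~Lau and K.~Ono, Rogers--Ramanujan identities from the geometry of $X^a=Y^b$, arXiv:2609.20567.
\bibitem{KM} J.-L. Kim and F.~Murnaghan, Character expansions and unrefined minimal $K$-types, \emph{Amer. J. Math.} 125 (2003).
\bibitem{KT} O.~Kivinen and C.-C. Tsai, Shalika germs for tamely ramified elements in $\GL_n$, arXiv:2209.02509.
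\bibitem{KL} D.~S. Kubert and S.~Lang, \emph{Modular Units}, Springer, 1981.
\bibitem{Mac} I.~G. Macdonald, Affine root systems and Dedekind's $\eta$-function, \emph{Invent. Math.} 15 (1972).
\bibitem{NVP} H.~H. Nguyen and R.~Van Peski, Universality for cokernels of random matrix products, \emph{Adv. Math.} 438 (2024).
\bibitem{Ob} A.~Oblomkov, Cabling and equisingularity for lattice counts on plane curve singularities, arXiv:2611.39280.
\bibitem{Pi} J.~Piontkowski, Topology of the compactified Jacobians of singular curves, \emph{Math. Z.} 255 (2007).
\bibitem{Wa} J.-L. Waldspurger, Sur les germes de Shalika pour les groupes lin\'eaires, \emph{Math. Ann.} 284 (1989).
\end{thebibliography}
\end{document}
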